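# The Bloch–Iserles equation is integrable for every N and on every loop-group orbit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Tomei proved that $\dot S=[N,S^2]$ is Liouville integrable on a coadjoint orbit of a loop group when $N$ has simple spectrum. We remove this hypothesis and construct a complete commuting family of polynomial integrals on every orbit of Laurent polynomials, of any degree. For the Bloch–Iserles equation we compute the dimension of the generic spectral tori on each orbit. We also prove integrability for the original Lie–Poisson structure, for every $N$, on an explicit dense open union of leaves. The same argument shows that every regular Mishchenko–Fomenko algebra is complete on every adjoint orbit. This gives a case-free proof of Elashvili's conjecture.

## 1. Known and new results

A family of functions on a symplectic manifold $M$ is *complete* if its members Poisson commute and their differentials generically span a space of dimension $\frac12\dim M$. A subset of $M$ is *isotropic* if the symplectic form pulls back to zero under every analytic map into it.

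### Previous work

Bloch and Iserles [BI] conjectured the integrability of
$$\dot S=[N,S^2],\tag{1}$$
where $S$ is a real symmetric $n\times n$ matrix and $N$ is a fixed real skew-symmetric matrix.

* Li and Tomei [LT, Theorem 4.2] proved it on the loop-group orbit of $S+zN$, for $N$ with simple spectrum.
* Bloch, Brînzănescu, Iserles, Marsden and Ratiu [BBIMR] proved it on generic leaves of the Lie–Poisson structure of [BI], again for $N$ with simple spectrum, hence of nullity at most one. For invertible $N$ they identified (1) with a Mishchenko–Fomenko system on the symplectic Lie algebra, to which the general results of [MF, Bo, PY] apply.
* For the Mishchenko–Fomenko algebra $\mathcal F_a$ with $a$ regular, Panyushev and Yakimova [PY] proved completeness on regular orbits and on closed orbits. They obtained all orbits for *generic* $a$, using Elashvili's conjecture. That conjecture was established case by case, partly by computer [Y, dG, CM].

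Related results cover the Manakov top with repeated moments of inertia on generic orbits [DGJ], and Higgs bundles with simple poles [BKV, LL].

### Loop-group orbits

Let $\mathcal V$ be the space of real $n\times n$ Laurent polynomials with $X(-z)^T=X(z)$. It is the union of the spaces $\widetilde{\mathfrak g}^*_{(m,n)}$ of [LT]. Write $X_+$ and $X_-$ for the parts of nonnegative and negative degree, and $\operatorname{res}$ for the coefficient of $z^{-1}$.

Let $G_0$ be the group of real power series $g(z)$ with $g(-z)^Tg(z)=I$ and $g(0)\in SO(n)$. Let $G_\infty$ be the group of series $I+O(z^{-1})$ with the same symmetry. The coadjoint action of [LT] is
$$X\mapsto (g_0Xg_0^{-1})_-+(g_\infty Xg_\infty^{-1})_+ .$$
Only finite jets matter, so our orbits are the connected components of those in [LT].

Tangent vectors have the form $\delta X=[\alpha,X]_-+[\beta,X]_+$, with $\alpha\in\operatorname{Lie}G_0$ and $\beta\in\operatorname{Lie}G_\infty$. The symplectic form is
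$$\omega(\delta_1X,\delta_2X)=\operatorname{res}\operatorname{tr}X\big([\alpha_1,\alpha_2]-[\beta_1,\beta_2]\big)=\operatorname{res}\operatorname{tr}\big((\alpha_1-\beta_1)\delta_2X\big).\tag{2}$$
The *spectral invariants* are the coefficients of $\det(X(z)-w)$.

**Theorem A.** *Let $\mathcal O\subset\mathcal V$ be any orbit. It contains a point $D$ such that the coefficients of $D_+$ commute with each other, as do those of $D_-$. Let $K$ be the identity component of the centralizer of $D_+$ in $SO(n)$. Then $K$ acts on $\mathcal O$ by conjugation, with an equivariant polynomial moment map $\mu:\mathcal O\to\mathfrak k$, and the following hold.*

*(i) For every regular $a\in\mathfrak k$, the coefficients of*
$$\det(X(z)-w)\qquad\text{and}\qquad\det(\mu(X)+za-w)$$
*form a complete family. All their common level sets, including the singular ones, are isotropic.*

*(ii) The spectral invariants alone have generic rank*
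$$r=\tfrac12\Big(\dim\mathcal O-\max_{X\in\mathcal O}\dim K\mu(X)\Big).$$
*Together with the components of $\mu$ they have generic rank $\dim\mathcal O-r$. Thus the spectral flows are also integrable in the noncommutative sense.*

For equation (1), let $N$ have rank $2p$ and nullity $d$. Let $m_1,m_2,\dots$ be the multiplicities of its eigenvalues in the upper half-plane. Given $S$, let $S_0$ be its orthogonal projection onto the centralizer of $N$.

Consider the joint eigenspaces of $N$ and $S_0$ in $\mathbb C^n$. Let $e_1,e_2,\dots$ be the dimensions of those whose $N$-eigenvalue lies in the upper half-plane. Let $f_1,f_2,\dots$ be the dimensions of those in $\ker N$, and put $q_j=\min(p,\lfloor f_j/2\rfloor)$.

**Corollary.** *For every $N$ and every $S$, equation (1) is Liouville integrable, with polynomial integrals, on the orbit of $S+zN$. Generic orbits of the spectral flows in it are tori, on which (1) is linear. Their dimension is*
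$$r=\frac12\left[\binom{n+1}2-\binom{d+1}2-\sum_i m_i^2\right]-\sum_i\binom{e_i}2-\sum_j q_j(f_j-q_j-1).$$
*If $N\neq0$, the spectral invariants alone are complete if and only if all $e_i=1$ and all $f_j\le2$.*

For simple spectrum this gives $r=\lfloor n^2/4\rfloor$, the theorem of Li and Tomei.

### The Lie–Poisson structure

In the structure of [BI], a function with gradient $Y$ has Hamiltonian field $NYS-SYN$, and (1) has Hamiltonian $\frac12\operatorname{tr}S^2$. In a suitable orthonormal basis,
$$N=\begin{pmatrix}J&0\\0&0\end{pmatrix},\qquad S=\begin{pmatrix}U&A\\A^T&B\end{pmatrix},$$
with $J$ invertible. The block $B$ is constant on symplectic leaves.

**Theorem B.** *Let $N$ be arbitrary, and let $\mathcal O$ be any symplectic leaf with $\det B\ne0$ (any leaf at all if $N$ is invertible). Let $K$ be the identity component of the centralizer of $N$ and $\operatorname{diag}(0,B)$ in $SO(n)$. Then (i) and (ii) of Theorem A hold on $\mathcal O$, with $X=S+zN$ and the polynomial moment map (10).*

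We make no claim about Lie–Poisson leaves with $\det B=0$, and Section 6 shows that (ii) can fail there. The Corollary does cover such initial data.

### Argument shift

Let $\mathfrak g$ be a complex reductive Lie algebra. The algebra $\mathcal F_a$ is generated by the functions $x\mapsto\phi(x+za)$, where $\phi$ is an invariant polynomial and $z\in\mathbb C$. It is Poisson commutative [MF].

**Theorem C.** *For every regular $a\in\mathfrak g$, the algebra $\mathcal F_a$ is complete on every adjoint orbit, and all its level sets in the orbit are isotropic. Consequently $\operatorname{ind}\mathfrak g_x=\operatorname{rk}\mathfrak g$ for every centralizer $\mathfrak g_x$ (Elashvili's conjecture).*

Instead of proving that integrals are independent, we prove that their level sets are isotropic. Reduction to a Borel subalgebra for this purpose goes back to work on the global nilpotent cone; see [G]. Residue formulas for symplectic forms are in the spirit of [KP]. The key step is Lemma 3.

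## 2. A two-form on isospectral families

Let $G$ be a connected complex reductive matrix group, with a nondegenerate invariant symmetric form $\langle\,,\rangle$ on $\mathfrak g$. For $\mathfrak{gl}_n$ we use the trace form. Fix a Borel subgroup $\mathsf B$ with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$.

Let $E\supset\mathbb C$ be a field with two $\mathbb C$-linear derivations $\delta_1,\delta_2$. An element is *constant* if both derivations kill it. The derivations extend uniquely to the algebraic closure $\bar E$, and elements algebraic over the constants are constant.

Call $x\in\mathfrak g(E)$ *isospectral* if $\delta_ix=[\xi_i,x]$ for some $\xi_1,\xi_2\in\mathfrak g(E)$. In that case put
$$\Omega(x)=\langle x,[\xi_1,\xi_2]\rangle=\langle\xi_1,\delta_2x\rangle=-\langle\xi_2,\delta_1x\rangle .$$
The last two expressions show that $\Omega(x)$ does not depend on the choice of the $\xi_i$. We use three elementary properties.

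* $\Omega(cx)=c\,\Omega(x)$ for constant $c$.
* Suppose $x\in\mathfrak l(E)$, where $\mathfrak l\subset\mathfrak g$ is a subalgebra on which the form is nondegenerate. Then $\xi_i$ can be replaced by its orthogonal projection onto $\mathfrak l(E)$. So isospectrality and $\Omega$ are the same in $\mathfrak l$ as in $\mathfrak g$.
* Let $y=gxg^{-1}$ with $g\in G(E)$, and put $\theta_i=g^{-1}\delta_ig$. Then $g^{-1}(\delta_iy)g=[\theta_i+\xi_i,x]$. Hence $\Omega(y)=\Omega(x)+\Phi$, where
$$\begin{aligned}\Phi&=\langle x,[\theta_1,\theta_2]\rangle+\langle\theta_1,\delta_2x\rangle-\langle\theta_2,\delta_1x\rangle\\&=\langle\theta_1,g^{-1}(\delta_2y)g\rangle-\langle\theta_2,\delta_1x\rangle.\end{aligned}\tag{3}$$

**Lemma 1.** *The following are equivalent:*

*(a) $x$ is isospectral;*

*(b) $\phi(x)$ is constant for every invariant polynomial $\phi$;*

*(c) over $\bar E$, $x$ is conjugate to a constant element of $\mathfrak b(\bar E)$.*

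*Proof.* Invariance gives (a)⇒(b).

Assume (b). After conjugation, the Jordan decomposition is $x=h+e$ with $h\in\mathfrak h(\bar E)$. We have $\phi(h)=\phi(x)$, and $\mathbb C[\mathfrak h]$ is integral over the invariants, so $h$ is constant. Its centralizer is spanned by $\mathfrak h$ and root spaces, so it is defined over $\mathbb C$. Every nilpotent orbit of this centralizer has a representative in $\mathfrak n(\mathbb C)$. This gives (c).

If $x=gx_0g^{-1}$ with $x_0$ constant, then $\xi_i=(\delta_ig)g^{-1}$ solves $\delta_ix=[\xi_i,x]$ over $\bar E$. This linear system is therefore solvable over $E$. ∎

The next lemma is the known isotropy of the intersection of an orbit with $h+\mathfrak n$ [CG, §3.3].

**Lemma 2.** *If $x\in\mathfrak b(E)$ is isospectral, then $\Omega(x)=0$.*

*Proof.* Work over $\bar E$. The $\mathfrak h$-component of $x$ has the same invariants as $x$, so it is constant. Thus $\delta_ix\in\mathfrak n$. Since $[\mathfrak b,\mathfrak b]\subset\mathfrak n$ and $\mathfrak n\perp\mathfrak b$, formula (3) shows that conjugation by $\mathsf B(\bar E)$ preserves $\Omega$ on isospectral elements of $\mathfrak b(\bar E)$.

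Write $x=gx_0g^{-1}$ as in Lemma 1(c). By the Bruhat decomposition, $g=u\sigma v$ with $u,v\in\mathsf B(\bar E)$ and $\sigma\in G(\mathbb C)$. Conjugation by $\sigma$ preserves $\Omega$. Therefore
$$\Omega(x)=\Omega(u^{-1}xu)=\Omega(vx_0v^{-1})=\Omega(x_0)=0.\qquad∎$$

From now on, $\mathbb F$ is the algebraic closure of the fraction field of the ring $\mathbb C\{s_1,s_2\}$ of convergent series, and $\delta_i=\partial/\partial s_i$. A *germ* is a real or complex analytic germ of a map in the variables $s_1,s_2$. If a germ $x$ takes values in one adjoint orbit, then $\Omega(x)$ is the Kirillov form evaluated on $\delta_1x,\delta_2x$.

**Lemma 3 (specialization).** *Extend $\delta_i$ to $\mathbb F((t))$ as $\delta_i^0+c_i\partial_t$, where $\delta_i^0$ acts on coefficients and $c_i\in\mathbb F$. Let $x\in\mathfrak g(\mathbb F[[t]])$ be isospectral over $\mathbb F((t))$. Then $\Omega(x)\in\mathbb F[[t]]$. If $c_1=c_2=0$, then $x(0)$ is isospectral and*
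$$\Omega(x)|_{t=0}=\Omega(x(0)).$$

*Proof.* By the Newton–Puiseux theorem, $x=gx'g^{-1}$ with $x'\in\mathfrak b$ over some field $\mathbb F((\tau))$, where $\tau^m=t$. By the Iwasawa decomposition
$$G(\mathbb F((\tau)))=G(\mathbb F[[\tau]])\,\mathsf B(\mathbb F((\tau))),$$
we may take $g\in G(\mathbb F[[\tau]])$. Then $x'\in\mathfrak b(\mathbb F[[\tau]])$.

By Lemma 2, $\Omega(x)$ equals the expression $\Phi$ of (3), formed from $g$ and $x'$. This expression is bilinear and alternating in the two derivations. It lies in $\mathbb F[[\tau]]$ when both derivations preserve $\mathbb F[[\tau]]$. Now $\partial_t=m^{-1}\tau^{1-m}\partial_\tau$, and the term containing $\partial_t$ twice vanishes. Hence
$$\Omega(x)\in\tau^{1-m}\mathbb F[[\tau]]\cap\mathbb F((t))=\mathbb F[[t]].$$

If $c_1=c_2=0$, setting $\tau=0$ commutes with the derivations. So $x(0)$ is isospectral by Lemma 1(b), and (3) gives
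$$\Phi|_{\tau=0}=\Omega(x(0))-\Omega(x'(0)).$$
The last term vanishes by Lemma 2. ∎

Let $x\in\mathfrak g(\mathbb F(z))$ be isospectral, with $\delta_iz=0$. For $z_0\in\mathbb F$, apply Lemma 3 with $t=z-z_0$ and $c_i=-\delta_iz_0$. We obtain:

**(R)** *Every finite pole of the rational function $\Omega(x)$ is a pole of $x$.*

In all remaining uses of Lemma 3, $c_1=c_2=0$.

**Lemma 4.** *Let $\Lambda(t)$ be a polynomial of degree less than $m$ whose coefficients are commuting diagonalizable complex matrices. Let $\mathfrak l\subset\mathfrak{gl}_n$ be their common centralizer. Suppose $x=\Lambda+t^my$ is isospectral, with $y\in\mathfrak{gl}_n(\mathbb F[[t]])$. Then $\operatorname{pr}_{\mathfrak l}y(0)$ is isospectral, and*
$$\Omega(x)=t^m\,\Omega(\operatorname{pr}_{\mathfrak l}y(0))+O(t^{m+1}).$$

*Proof.* The space $\mathfrak l^\perp$ is a sum of joint eigenspaces. On each of them $\operatorname{ad}\Lambda$ acts by a nonzero polynomial of degree less than $m$.

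Suppose $x=\Lambda+t^mR+t^{m+j}Z$, where $j\ge0$ and $R,Z$ are power series in $\mathfrak l,\mathfrak l^\perp$ respectively. We can solve $[\eta,\Lambda]=-t^{m+j}Z$ with $\eta=O(t^{j+1})$. Then
$$e^\eta xe^{-\eta}=\Lambda+t^mR+O(t^{m+j+1}).$$
Iterating, we obtain $x=gx'g^{-1}$ with $g=I+O(t)$ and $x'=\Lambda+t^mR$. Here $R\in\mathfrak l(\mathbb F[[t]])$ and $R(0)=\operatorname{pr}_{\mathfrak l}y(0)$.

We have $\theta_i=O(t)$, while $\delta_ix$ and $\delta_ix'$ are $O(t^m)$. The second line of (3) gives $\Omega(x)=\Omega(x')+O(t^{m+1})$. Since $\Lambda$ is constant and central in $\mathfrak l$, the element $R$ is isospectral and $\Omega(x')=t^m\Omega(R)$. Apply Lemma 3 to $R$. ∎

## 3. Argument shift and a criterion for integrability

**Lemma 5.** *Let $a\in\mathfrak g$ be regular and $x\in\mathfrak g(\mathbb F)$. If $x+za$ is isospectral over $\mathbb F(z)$, then $\Omega(x)=0$.*

*Proof.* By (R), $\Omega(x+za)$ is a polynomial in $z$.

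Put $t=1/z$. Since $a$ is regular, $\operatorname{ad}(a+tx)$ has the same rank over $\mathbb F((t))$ as at $t=0$. Its cokernel on $\mathfrak g(\mathbb F[[t]])$ is therefore torsion-free. The element $\delta_1x$ lies in its image over $\mathbb F((t))$, so
$$\delta_1x=[\eta,a+tx]=[t\eta,x+za]\quad\text{for some }\eta\in\mathfrak g(\mathbb F[[t]]).$$
Thus $\Omega(x+za)=\langle t\eta,\delta_2x\rangle=O(1/z)$, and the polynomial is zero. By Lemma 3, its value at $z=0$ is $\Omega(x)$. ∎

**Proof of Theorem C.** For a germ $x$ in a level set of $\mathcal F_a$ in an orbit, $x+za$ is isospectral by Lemma 1. By Lemma 5, the level set is isotropic. Near a point of maximal rank, level sets are submanifolds, so this rank is at least half the dimension of the orbit. Commutativity gives the opposite inequality.

Finally, Bolsinov's criterion [Bo], in the form [PY, Lemma 2.1], says that completeness of $\mathcal F_a$ on the orbit of $x$, for a regular $a$, implies $\operatorname{ind}\mathfrak g_x=\operatorname{rk}\mathfrak g$. ∎

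**Proposition 6.** *Let a closed connected group $K\subset SO(n)$ act on a connected real analytic symplectic manifold $M$, with equivariant analytic moment map $\mu:M\to\mathfrak k$. Let $h$ be a finite family of commuting $K$-invariant analytic functions. Suppose that for every germ in a level set of $h$,*
$$\mu\ \text{is isospectral}\qquad\text{and}\qquad\omega(\delta_1,\delta_2)=\Omega(\mu).\tag{4}$$
*Then (i) and (ii) of Theorem A hold on $M$, with $h$ in place of the spectral invariants.*

*Proof.* (i) The coefficients of $\det(\mu+za-w)$ commute with $h$ by $K$-invariance. They commute with each other by equivariance and [MF].

On a germ in a common level set, $\mu+za$ is isospectral in $\mathfrak{gl}_n$, hence in $\mathfrak k_{\mathbb C}$. Lemma 5 and (4) give $\omega(\delta_1,\delta_2)=0$. Completeness follows as in Theorem C.

(ii) Let $X$ be a point where $dh$ has maximal rank $r$. The level set of $h$ is a submanifold near $X$, with tangent space $T=\ker dh$.

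By (4), the invariant polynomials of $\mu$ are locally constant on this submanifold. Since $K$ is compact, $\mu$ maps it locally into the orbit $K\mu(X)$. This map is a submersion, because $T\supset\mathfrak k\cdot X$. By (4), $\omega|_T$ is the pullback of the Kirillov form, so its kernel is $T\cap\ker d\mu$.

Since the functions $h$ commute, the kernel of $\omega|_T$ is also the $r$-dimensional span of their Hamiltonian fields. Thus
$$\ker dh\cap\ker d\mu=\text{span of the Hamiltonian fields of }h.\tag{5}$$
It follows that $(h,\mu)$ has rank $\dim M-r$ at $X$, and that $\dim K\mu(X)=\dim M-2r$. Such points $X$ are dense, so this is the maximal orbit dimension in $\mu(M)$. ∎

## 4. Proof of Theorem A

**Commutativity.** We recall the standard argument of [LT]. The spectral invariants generate the same algebra as the functions $\frac1{j+1}\operatorname{res}z^{-\ell-1}\operatorname{tr}X^{j+1}$, with $j\ge0$ and $\ell$ even. Put $W=z^{-\ell-1}X^j$. By (2), the Hamiltonian field has $\alpha=W_+$ and $\beta=-W_-$, so it equals $[W_+,X]$. This field preserves the spectrum of $X(z)$.

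**The point $D$.** We use formal diagonalization. Let $t$ be $z$ or $1/z$, and write $X=\sum_{i\ge i_0}C_it^i$, so that $C_i^T=(-1)^iC_i$. Suppose the $C_i$ with $i<q$ commute.

Let $\mathfrak l_i$ be the common centralizer of $C_{i_0},\dots,C_i$ in $\mathfrak{gl}_n(\mathbb R)$, with $\mathfrak l_{i_0-1}=\mathfrak{gl}_n(\mathbb R)$. These algebras are stable under transposition. Each $C_i$ is a normal matrix, so $\mathfrak l_{i-1}=\mathfrak l_i\oplus[C_i,\mathfrak l_{i-1}]$ for $i<q$. Hence
$$C_q=C_q'+\sum_{i<q}[C_i,\eta_i],\qquad C'_q\in\mathfrak l_{q-1},\quad\eta_i\in\mathfrak l_{i-1}.$$
Averaging with the signed transpose, we may assume $\eta_i^T=-(-1)^{q-i}\eta_i$.

Put $\eta=\sum_{i<q}\eta_it^{q-i}$. Then $\eta(-t)^T=-\eta(t)$ and
$$[\eta,X]=t^q\sum_{i<q}[\eta_i,C_i]+O(t^{q+1}).$$
So conjugation by $e^\eta$ fixes the earlier coefficients and replaces $C_q$ by $C_q'$. Finitely many such steps at $0$ and at $\infty$ produce $D$.

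**The moment map.** The group $K$ preserves $\mathcal O$, since it lies in $G_0$, normalizes $G_\infty$ and fixes $D_+$. For $X\in\mathcal O$, choose $g\in G_\infty$ with $X_+=(gD_+g^{-1})_+$. Then
$$X':=g^{-1}Xg=D_++O(z^{-1}).$$
Define
$$\mu(X)=\operatorname{pr}_{\mathfrak k}\operatorname{res}X'.\tag{6}$$
The matrix $\operatorname{res}X'$ is skew-symmetric, so (6) is also its projection onto the full centralizer of $D_+$.

Let $\kappa\in\mathfrak k$, and vary the pair $(X,g)$. Both $[\kappa,X']$ and $g^{-1}\delta g$ are $O(z^{-1})$, so their product has no residue. Therefore
$$\delta\operatorname{tr}(\kappa\mu)=\operatorname{res}\operatorname{tr}(g\kappa g^{-1}\delta X).\tag{7}$$

Everything here factors through a finite-dimensional unipotent quotient of $G_\infty$, in which stabilizers are connected. Taking $\delta X=0$ in (7) shows that $\mu$ does not depend on the choice of $g$. Conjugating $g$ by elements of $K$ shows that $\mu$ is equivariant.

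The vector field $[\kappa,X]$ has $\alpha=\kappa$ and $\beta=\kappa-g\kappa g^{-1}$. By (2) and (7), $\mu$ is a moment map.

Finally, $\mu(X)-\operatorname{pr}_{\mathfrak k}\operatorname{res}X$ is a polynomial in $g$, constant on cosets of the stabilizer of $D_+$. It descends to a regular function on the complexified orbit of $D_+$. Orbits of unipotent groups on affine spaces are closed, so this function is a polynomial in $X_+$.

**The identity (4).** Let $X$ be a germ in $\mathcal O$ with constant spectral invariants. By Lemma 1 and (R), $\Omega(X)$ is a Laurent polynomial in $z$. We compute its coefficient of $z^{-1}$ from each end.

Choose $g_0,g_\infty$, analytic in $(s_1,s_2)$, that move $D$ to $X$. In (2) we can take $\alpha_i=(\delta_ig_0)g_0^{-1}$ and $\beta_i=(\delta_ig_\infty)g_\infty^{-1}$. Fix $m\ge1$ bounding the orders of the poles of $D$.

At $0$, the series $X''=g_0^{-1}Xg_0$ equals $D_-+O(1)$. Lemma 4, applied to $z^mX''$, shows that $\Omega(X'')$ has no pole. In the first line of (3), the last two terms have no pole either. Hence
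$$\operatorname{res}\Omega(X)=\operatorname{res}\operatorname{tr}X[\alpha_1,\alpha_2].$$

At $\infty$, put $t=1/z$. Lemma 4, applied to $t^mX'$ with exponent $m+1$, shows that $\mu$ is isospectral and
$$\Omega(X')=z^{-1}\Omega(\mu)+O(z^{-2}).$$
The last two terms in the first line of (3) are now $O(z^{-2})$. Hence
$$\operatorname{res}\Omega(X)=\operatorname{res}\operatorname{tr}X[\beta_1,\beta_2]+\Omega(\mu).$$

Subtracting and using (2), we get $\omega(\delta_1X,\delta_2X)=\Omega(\mu)$. Proposition 6 finishes the proof. ∎

## 5. Proof of the Corollary

The orbit is $\{S_0+[P,N]+zN:P=P^T\}$. Equation (1) is the spectral flow with $j=2$ and $\ell=0$, so it is integrable by Theorem A.

The symmetric matrices commuting with $N$ form a space of dimension $\binom{d+1}2+\sum m_i^2$. So the square bracket in the Corollary equals $\dim\mathcal O$. We take $D=S_0+zN$, which gives
$$\mathfrak k=\bigoplus_i\mathfrak u(e_i)\oplus\bigoplus_j\mathfrak{so}(f_j).$$

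Use $g=e^{P/z}$ in (6), and note that $[P,S_0]\perp\mathfrak k$. With $\Pi_\lambda$ the spectral projections of $N$, we get
$$\mu=-\tfrac12\operatorname{pr}_{\mathfrak k}[P,S]=\operatorname{pr}_{\mathfrak k}\sum_{\lambda\ne\lambda'}\frac{\Pi_\lambda S\,\Pi_{\lambda'}S\,\Pi_\lambda}{\lambda-\lambda'}.$$
In each summand of $\mathfrak k$, the maximal orbit dimension is attained on a nonempty Zariski open subset of $\mathcal O$. We may therefore treat the summands separately.

*The summand $\mathfrak u(e)$.* Let $v_1,\dots,v_e$ be an orthonormal basis of the joint eigenspace, with $N$-eigenvalue $\lambda\neq0$. Take
$$S=S_0+\sum_l c_l\,(v_lv_l^T+\bar v_l\bar v_l^T),\qquad c_l\in\mathbb R.$$
The corresponding block of $\mu$ is $\operatorname{diag}(c_l^2/2\lambda)$. It is regular for suitable $c_l$, so the maximal orbit dimension is $2\binom e2$.

*The summand $\mathfrak{so}(f)$.* The block of $\mu$ is $-Z^TJ^{-1}Z$, where $Z$ is an arbitrary real $2p\times f$ matrix. These are all the skew-symmetric matrices of rank at most $2p$. With $q=\min(p,\lfloor f/2\rfloor)$, the generic centralizer is $\mathfrak{so}(2)^q\oplus\mathfrak{so}(f-2q)$. The orbit dimension is then $2q(f-q-1)$.

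Theorem A(ii) now gives the formula for $r$. If $p\ge1$, the two subtracted sums vanish exactly when all $e_i=1$ and all $f_j\le2$.

Let $h$ be the spectral map, and let $\Sigma$ be the set where its rank is less than $r$. The semialgebraic set $h(\Sigma)$ has dimension less than $r$. So the level set of $h$ through a generic point misses $\Sigma$.

By (5), the level set of $(h,\mu)$ through that point is an $r$-dimensional manifold whose tangent spaces are spanned by the commuting spectral fields. It is compact because $\operatorname{tr}S^2$ is conserved. Its components are therefore tori on which the spectral flows are linear and jointly transitive. ∎

## 6. Proof of Theorem B

**Commutativity.** Put $L_u=S+uN$. The gradient of $\frac1{j+1}\operatorname{tr}L_u^{j+1}$ is $\frac12(L_u^j+L_{-u}^j)$, and
$$NL_u^jS-SL_u^jN=[N,L_u^{j+1}]=\frac{[L_z,L_u^{j+1}]}{z-u}.$$
So the Hamiltonian field preserves the spectrum of $L_z$. Thus the spectral invariants commute, as in [BBIMR].

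**The leaves.** The symplectic form is $\omega(NYS-SYN,\delta S)=\operatorname{tr}(Y\delta S)$. We untangle it with the Schur complement $V=U-AB^{-1}A^T$; compare [BBIMR, GT].

Let $(Y_1\ \ C)$ be the first block row of $Y$. The vector $\delta_1S=NYS-SYN$ satisfies
$$\delta_1(J^{-1}V)=[Y_1J,J^{-1}V],\qquad\delta_1A=J(Y_1A+CB),\qquad\delta_1B=0.\tag{8}$$
Thus $J^{-1}V$ runs over an adjoint orbit of the symplectic group, and $A$ is free. Expanding $\operatorname{tr}(Y\delta_2S)$ gives
$$\operatorname{tr}(Y_1\delta_2V)+2\operatorname{tr}\big((C+Y_1AB^{-1})^T\delta_2A\big).$$
By (8), this means
$$\omega(\delta_1,\delta_2)=\Omega(J^{-1}V)-2\operatorname{tr}\big(B^{-1}\,\delta_1A^T\,J^{-1}\,\delta_2A\big).\tag{9}$$

**The moment map.** Diagonalize $B$, and let $A_b$ be the block of columns of $A$ belonging to the eigenvalue $b$. Let $\nu$ be the projection of $J^{-1}U$ onto the centralizer of $J$. It is skew-symmetric. Define
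$$\mu=\nu\oplus\bigoplus_b\big(-b^{-1}A_b^TJ^{-1}A_b\big)\in\mathfrak k.\tag{10}$$
This map is equivariant.

For $\kappa=\operatorname{diag}(\kappa_1,\kappa_0)\in\mathfrak k$, the field $[\kappa,S]$ has the form (8), with $Y_1=\kappa_1J^{-1}$ and $\delta_1A=\kappa_1A-A\kappa_0$. Substitution in (9) gives
$$\omega([\kappa,S],\delta S)=\delta\Big(\operatorname{tr}(\kappa_1J^{-1}U)-\operatorname{tr}(\kappa_0B^{-1}A^TJ^{-1}A)\Big)=\delta\operatorname{tr}(\kappa\mu).$$
So $\mu$ is a moment map.

**The identity (4).** We use a dual Lax matrix, in the sense of [AHH]:
$$\mathcal L(w)=J^{-1}U-wJ^{-1}+\sum_b\frac{J^{-1}A_bA_b^T}{w-b}.$$
It satisfies $\mathcal L(0)=J^{-1}V$ and
$$\det(S+zN-w)=\det J\,\det(B-w)\,\det(\mathcal L(w)+z).$$
Hence $\mathcal L$ is isospectral on every germ in the leaf with constant spectral invariants.

By (R), the finite poles of $\Omega(\mathcal L)$ lie among the $b$. By Lemma 3 applied to $(w-b)\mathcal L$, they are at most simple, with residues $\Omega(J^{-1}A_bA_b^T)$. By Lemma 4 applied to $w^{-1}\mathcal L$, with $t=1/w$ and $m=1$, the value at infinity is $\Omega(\nu)$. These lemmas also show that $\nu$ and each $J^{-1}A_bA_b^T$ are isospectral.

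Evaluating the partial fraction expansion at $w=0$ by Lemma 3, we get
$$\Omega(J^{-1}V)=\Omega(\nu)-\sum_b b^{-1}\Omega(J^{-1}A_bA_b^T).\tag{11}$$

Put $P=J^{-1}A_b$ and $Q=A_b^T$. The powers of $\left(\begin{smallmatrix}0&P\\Q&0\end{smallmatrix}\right)$ have constant traces, so this matrix is isospectral. Keeping the block diagonal part of $\xi_i$, we obtain
$$\delta_iP=\alpha_iP-P\beta_i,\qquad\delta_iQ=\beta_iQ-Q\alpha_i .$$
Therefore $QP$ is isospectral, and
$$\begin{aligned}\Omega(PQ)-\Omega(QP)&=\operatorname{tr}\big(\alpha_1\delta_2(PQ)\big)-\operatorname{tr}\big(\beta_1\delta_2(QP)\big)\\&=\operatorname{tr}(\delta_1P\,\delta_2Q)-\operatorname{tr}(\delta_1Q\,\delta_2P)\\&=-2\operatorname{tr}(\delta_1A_b^T\,J^{-1}\,\delta_2A_b).\end{aligned}$$
Combining this with (9) and (11) gives
$$\omega(\delta_1,\delta_2)=\Omega(\nu)-\sum_b b^{-1}\Omega(A_b^TJ^{-1}A_b)=\Omega(\mu).$$
Proposition 6 finishes the proof. ∎

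**The hypothesis $\det B\neq0$ cannot be dropped.** Let $d=p\ge2$, and let $J$ have simple spectrum. Take $U=0$, $B=0$, and $A$ of rank $p$ with $A^TJ^{-1}A=0$.

Tangent vectors to the leaf are given by $\delta U=JCA^T-AC^TJ$ and $\delta A=JY_1A$. Each ranges independently over a space of dimension $2p^2-\binom p2$. So $\dim\mathcal O=3p^2+p$.

The matrix $S+zN$ kills $(J^{-1}Au,-zu)$ for all $u\in\mathbb R^p$. The leaf is generated by congruences that fix $N$, so $w^p$ divides $\det(S+zN-w)$ on the whole leaf. The quotient is even in $z$, has degree $2p$, and has a fixed top-degree part. Counting its remaining coefficients gives $r\le p^2+p$. Hence
$$\dim\mathcal O-2r\ge p^2-p.$$

The centralizer of $N$ in $O(n)$ is $SO(2)^p\times O(p)$. Adjoint orbits of its subgroups have dimension at most $\binom p2<p^2-p$. So (ii) fails on this leaf for every choice of $K$ in that centralizer.
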